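\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dbb}{\mathbb{D}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Wb}{\overline{W}}

\title[Exact relaxation and optimal bounds for single-slip polycrystals]{Exact relaxation and optimal geometry-independent bounds for polycrystals in single-slip crystal plasticity}
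\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the macroscopic strains that a planar polycrystal can attain in finite plasticity with one slip system and rigid elasticity. Engl and Kreisbeck bounded this set from the inside by the Taylor bound, which consists of the constant-strain solutions of a relaxed differential inclusion, and found an example where the bound is not sharp. We prove that the relaxed inclusion describes the attainable strains exactly, for every polycrystal, and that the macroscopic energy is unchanged by relaxation as well. We then show that four grains with two slip directions suffice to attain any given compact subset of $\Sl(2)$. Finally, for any finite set of at least two slip directions, every compact frame-indifferent set between the Taylor bound and $\Sl(2)$ is a Hausdorff limit of sets of attainable strains.
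\end{abstract}

\maketitle

\section{Introduction}

A polycrystal is an aggregate of grains, each a differently oriented copy of the same crystal. If a grain can yield only by shearing along a single slip system, then neighboring grains obstruct one another, and it is not obvious which deformations the aggregate can undergo at all. We study this question in the planar, geometrically nonlinear and elastically rigid model of Engl \& Kreisbeck~\cite{EnK22}.

For a single crystal, the answer is due to Conti \& Theil~\cite{CoT05}, see also~\cite{Con06}. Using the convex integration theory of M\"uller \& \v{S}ver\'ak~\cite{MuS99}, they showed that microstructure allows slip lines to shorten, while area is still preserved. For polycrystals, the classical estimate goes back to Taylor~\cite{Tay38} and assumes the same average strain in all grains. Its accuracy for shape-memory materials is examined by Bhattacharya \& Kohn~\cite{BhK97}; for recent work in that setting we refer to~\cite{BaG26}. In the single-slip model, the authors of~\cite{EnK22} compute the Taylor bound, derive outer bounds from the boundary grains, and construct one polycrystal that attains a bounded one-parameter family of strains beyond the Taylor bound.

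Two questions remain. The first is whether the grains may be replaced by relaxed single crystals. In~\cite[Proposition~2.1]{EnK22}, this is justified for finitely piecewise affine deformations. General Lipschitz deformations are not covered by~\cite{MuS99}, which needs regular data with room to spare in the constraint, nor by the relaxation theorem of Conti \& Dolzmann~\cite{CoD15}, which needs an energy that is finite on all incompressible strains. The second question is how far the attainable strains can be from the Taylor bound, and what sets they can form. We answer the first question affirmatively in full generality, and the second up to an arbitrarily small error.

\subsection{Setup of the problem}
As in~\cite{EnK22}, a polycrystal is a pair $(\Omega,R_\ast)$. Here, $\Omega\subset\R^2$ is a bounded Lipschitz domain, divided up to a null set into finitely many Lipschitz domains, the grains. The texture $R_\ast:\Omega\to\SO(2)$ is constant on each grain, and the slip directions $R_\ast e_1$ of two grains with an interface of positive length are not parallel. For a unit vector $s$, let
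\[
\Mcal_s=\{F\in\Sl(2):|Fs|=1\},\qquad \Ncal_s=\{F\in\Sl(2):|Fs|\le 1\},
\]
where $\Sl(2)=\{F\in\R^{2\times2}:\det F=1\}$, and put $\Mcal=\Mcal_{e_1}$, $\Ncal=\Ncal_{e_1}$. The set $\Fcal_\Mcal(\Omega,R_\ast)$ of attainable strains consists of all $F$ for which
\begin{equation}\label{PM}
\nabla u\in\Mcal R_\ast^T\ \text{ a.e.~in }\Omega,\qquad u=Fx\ \text{ on }\partial\Omega \tag{$P_\Mcal$}
\end{equation}
has a solution $u\in W^{1,\infty}(\Omega;\R^2)$. In the same way, we define $\Fcal_\Ncal(\Omega,R_\ast)$ through the relaxed problem
\begin{equation}\label{PN}
\nabla u\in\Ncal R_\ast^T\ \text{ a.e.~in }\Omega,\qquad u=Fx\ \text{ on }\partial\Omega. \tag{$P_\Ncal$}
\end{equation}
If $\Sigma$ is the set of slip directions of the polycrystal, up to sign, then the Taylor bound is $\Tcal(\Sigma)=\bigcap_{s\in\Sigma}\Ncal_s$. It is compact unless there is only one direction, and $\Tcal(\{e_1,e_2\})=\SO(2)$. By~\cite{EnK22} and frame indifference,
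\begin{equation}\label{known}
\Tcal(\Sigma)\subset\Fcal_\Mcal(\Omega,R_\ast)=\SO(2)\,\Fcal_\Mcal(\Omega,R_\ast)\subset\Sl(2).
\end{equation}

Given $p\ge1$, let $W(F)=(|Fe_2|^2-1)^{p/2}$ for $F\in\Mcal$ and $W(F)=\infty$ otherwise. The macroscopic energy densities of the polycrystal and of a single crystal are
\[
W_{(\Omega,R_\ast)}(F)=\inf_{u=Fx\text{ on }\partial\Omega}\frac1{|\Omega|}\int_\Omega W(\nabla u\,R_\ast)\dd x,
\qquad
\Wb(F)=\inf_{u=Fx\text{ on }\partial\Dbb}\frac1{|\Dbb|}\int_\Dbb W(\nabla u)\dd x,
\]
where $\Dbb$ is the unit disc and all infima are taken over Lipschitz maps. Explicit formulas for the single crystal can be found in~\cite{CoT05} for $p=1$ and in~\cite{Con06} for $p=2$.

\subsection{Overview of the main results}
The Taylor bound uses only the affine solutions of~\eqref{PN}. Our first result admits all solutions, which turns the inner bound into an identity.

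\begin{theorem}[Exact relaxation]\label{theo:relax}
Let $(\Omega,R_\ast)$ be any polycrystal.

$a)$ It holds that $\Fcal_\Mcal(\Omega,R_\ast)=\Fcal_\Ncal(\Omega,R_\ast)$. More precisely, every $u\in W^{1,\infty}(\Omega;\R^2)$ with $\nabla u\in\Ncal R_\ast^T$ a.e.~is the uniform limit of Lipschitz maps $u_k$ with $\nabla u_k\in\Mcal R_\ast^T$ a.e.~and $u_k=u$ on the boundary of every grain. The gradients $\nabla u_k$ are bounded in terms of $\|\nabla u\|_{L^\infty}$ alone.

$b)$ For all $p\ge1$ and $F\in\R^{2\times2}$,
\[
W_{(\Omega,R_\ast)}(F)=\inf_{u=Fx\text{ on }\partial\Omega}\frac1{|\Omega|}\int_\Omega \Wb(\nabla u\,R_\ast)\dd x .
\]
\end{theorem}

The difficulty is that $\nabla u$ may saturate the length constraint on a set that meets every disc in positive measure, so that a local regularization of $u$ may violate it. We regularize on flat rhombi, confine the violation to a layer along their sides, and remove it there by a shear that shortens the slip lines.

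Next, we show that the gap between the Taylor bound and the attainable strains can be arbitrarily large, already for very simple geometries.

\begin{theorem}[Four flexible grains]\label{theo:four}
Let $s,s'$ be non-parallel unit vectors and $0<\delta\le\frac14$. There is a parallelogram $P_\delta$, divided by its diagonals into four grains with slip directions $\pm s$ and $\pm s'$, such that
\[
\Bigl\{F\in\Sl(2):\|F\|\le\frac1{4\delta}\Bigr\}\subset\Fcal_\Mcal(P_\delta,R_\ast)\subset\Bigl\{F\in\Sl(2):|Fs|,|Fs'|\le\frac1\delta\Bigr\},
\]
where $\|\cdot\|$ is the operator norm. If $s'=s^\perp$, then $P_\delta$ is a square and the polycrystal is invariant under the rotation by $\frac\pi2$.
\end{theorem}

In~\cite[Example~4.6]{EnK22}, polycrystals with such a symmetry are shown to be rigid under an additional hypothesis on the boundary grains. By Theorem~\ref{theo:four}, that hypothesis cannot be dropped.

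Our last result says that, up to approximation, the slip directions impose no restriction other than~\eqref{known}.

\begin{theorem}[Realization of prescribed sets]\label{theo:univ}
Let $\Sigma$ be a finite set of at least two pairwise non-parallel unit vectors, and let $K$ be a compact set with
\[
\Tcal(\Sigma)\subset K=\SO(2)K\subset\Sl(2).
\]
For every $\eps>0$, there is a polycrystal $(\Omega,R_\ast)$ with set of slip directions $\Sigma$, with $\Omega$ a simply connected polygon and with polygonal grains, such that
\[
K\subset\Fcal_\Mcal(\Omega,R_\ast)\subset\{F\in\Sl(2):\dist(F,K)\le\eps\}.
\]
\end{theorem}

In view of~\eqref{known}, the assumptions on $K$ are also necessary. The theorem thus characterizes the compact Hausdorff limits of sets of attainable strains, and it contains the non-optimality result \cite[Proposition~5.1]{EnK22} as a special case. For fixed $\Sigma$, the intersection of the sets $\Fcal_\Mcal(\Omega,R_\ast)$ over all geometries is $\Tcal(\Sigma)$ and their union is $\Sl(2)$. Moreover, the choice $\Sigma=\{e_1,e_2\}$ and $K=\SO(2)\cup\SO(2)(\Id+e_1\otimes e_2)$ shows that $\Fcal_\Mcal(\Omega,R_\ast)$ can be disconnected and that $W_{(\Omega,R_\ast)}$ need not be rank-one convex. A realization theorem of a similar spirit, for periodic networks of bars and pivots, is due to Milton~\cite{Mil13}.

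We stress that the domain in Theorem~\ref{theo:univ} is part of the construction and is far from convex. We do not decide which sets occur for a prescribed domain, or whether $\eps=0$ is possible.

After collecting some tools in Section~\ref{sec:prelim}, we prove the three theorems in Sections~\ref{sec:relax}, \ref{sec:four} and~\ref{sec:univ}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $R_\alpha$ for the rotation by the angle $\alpha$, $a^\perp=R_{\pi/2}a$, and $B(x,r)$ for open discs. Note that $\|F^{-1}\|=\|F\|$ for $F\in\Sl(2)$. The set $\Ncal^\circ=\Ncal\setminus\Mcal$ is relatively open in $\Sl(2)$. A Lipschitz map $u$ is called area-preserving if $\det\nabla u=1$ a.e. It is called piecewise affine in an open set $O$ if it is affine on each of countably many disjoint discs that cover $O$ up to a null set.

We often replace a Lipschitz map, on countably many disjoint open sets, by maps with the same boundary values and uniformly bounded gradients. The result is again Lipschitz, and its gradient is unchanged a.e.~outside these sets.

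\subsection{Technical tools and auxiliary results}

\begin{lemma}\label{lem:invert}
Let $u$ be area-preserving on an open set, with $\|\nabla u\|\le L$. Then $u$ is an open map, and it is $L$-bi-Lipschitz near every point outside a discrete set. Every solution of~\eqref{PN} is a measure-preserving homeomorphism from $\Omega$ onto $F\Omega$.
\end{lemma}

\begin{proof}
Since $\|\nabla u\|^2\le L^2\det\nabla u$, the Sto\"ilow factorization \cite[Section~5.5]{AIM09} gives $u=f\circ q$ with $f$ holomorphic and $q$ quasiconformal. Hence $u$ is open and, outside a discrete set, has quasiconformal local inverses. Their gradients $(\nabla u)^{-1}$ are bounded by $L$. If $u$ solves~\eqref{PN}, then $\det F=1$, and we extend $u$ by $Fx$ to the plane. In this case, $f$ is entire and injective near infinity, hence affine.
\end{proof}

The next lemma is due to Conti \& Theil~\cite{CoT05}. The gradient bound comes from applying \cite[Theorem~1.3]{MuS99} to the in-approximation $\{G\in\Sl(2):1-2^{1-i}<|Ge_1|<1,\ |Ge_2|<|Fe_2|+1\}$, $i\ge1$, as in~\cite[Section~3]{ChK17}.

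\begin{lemma}\label{lem:CT}
For every $F\in\Ncal$, there is a Lipschitz map $u$ on $\overline\Dbb$ with $u=Fx$ on $\partial\Dbb$ such that $\nabla u\in\Mcal$ and $\|\nabla u\|\le\|F\|+2$ a.e.
\end{lemma}

Smooth area-preserving maps can be made piecewise affine, cf.~\cite{MuS99}. We include a short planar proof.

\begin{lemma}\label{lem:affine}
$a)$ Let $0<\varrho<1$ and $\eta>0$. If $v\in C^\infty(\overline\Dbb;\R^2)$ is area-preserving and $\|v-\id\|_{C^1}$ is sufficiently small, then there is a smooth area-preserving $\tilde v$ with $\tilde v=\id$ on $\varrho\Dbb$, $\tilde v=v$ near $\partial\Dbb$, and $\|\tilde v-\id\|_{C^1}\le\eta$.

$b)$ Let $O$ be bounded and open, and let $v$ be Lipschitz on $\overline O$ and smooth in $O$ with $\nabla v\in\Ncal^\circ$. Then $v$ is a $W^{1,\infty}$-limit of piecewise affine maps with gradients in $\Ncal^\circ$ a.e.~that agree with $v$ on $\partial O$.
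\end{lemma}

\begin{proof}
$a)$ Fix $\varrho<\varrho_1<\varrho_2<\varrho_3<1$. The map $x\mapsto(x_1,v_2(x))$ is a diffeomorphism whose image contains $\varrho_3\Dbb$. The form $(x_2-v_2)\dd x_1+(v_1-x_1)\dd v_2$ is closed precisely because $\det\nabla v=1$. Thus, there is a function $S$ on $\varrho_3\Dbb$, small in $C^2$, with
\[
x_2=v_2+\partial_1S(x_1,v_2),\qquad v_1=x_1+\partial_2S(x_1,v_2).
\]
Conversely, for any smooth $S$ that is small in $C^2$, these equations define an area-preserving map on a slightly smaller disc that is $C^1$-close to the identity. It suffices to multiply $S$ by a fixed smooth function that vanishes on $\varrho_1\Dbb$ and equals $1$ outside $\varrho_2\Dbb$.

$b)$ For $x_0\in O$, the maps $y\mapsto r^{-1}\nabla v(x_0)^{-1}(v(x_0+ry)-v(x_0))$ tend to the identity in $C^1(\overline\Dbb)$ as $r\to0$. By $a)$, a $C^1$-small smooth modification inside $B(x_0,r)$ makes $v$ affine on $B(x_0,r/2)$ and keeps the gradient in $\Ncal^\circ$. We do this on finitely many disjoint discs that cover half of the measure of $O$, remove the closed inner discs from $O$, and iterate with summable errors.
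\end{proof}

\begin{lemma}\label{lem:W}
The function $\Wb$ is infinite outside $\Ncal$, bounded on bounded subsets of $\Ncal$, equal to $W$ on $\Mcal$, and upper semicontinuous on $\Ncal^\circ$.
\end{lemma}

\begin{proof}
The first claim holds by Jensen's inequality and because the determinant is a null Lagrangian. The second follows from Lemma~\ref{lem:CT}. If $F\in\Mcal$, then a competitor of finite energy is $1$-Lipschitz on horizontal chords and preserves the distance between their endpoints, so it equals $Fx$.

Finally, let $F\in\Ncal^\circ$ and $0<\varrho<1$. For $F'\in\Sl(2)$ close to $F$, apply Lemma~\ref{lem:affine}\,$a)$ to $v=F^{-1}F'x$. The map $F\tilde v$ has its gradient in $\Ncal^\circ$, equals $Fx$ on $\varrho\Dbb$, and equals $F'x$ on $\partial\Dbb$. Using Lemma~\ref{lem:affine}\,$b)$ and Lemma~\ref{lem:CT} on the annulus, we find $\Wb(F')\le\varrho^2\Wb(F)+C(1-\varrho^2)$, where $C$ depends only on $F$ and $p$.
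\end{proof}

Suppose now that the grains are polygonal. A \emph{slip segment} is a segment that lies in the closure of a grain and is parallel to its slip direction. Locally, and apart from finitely many points, it is a limit of parallel segments inside the grain. Consequently,
\begin{equation}\label{slip}
\text{solutions of \eqref{PN} do not increase the length of paths made of slip segments.}
\end{equation}

\section{Exactness of the relaxed problem}\label{sec:relax}

For $0<\lambda<1$, consider the rhombus $D=\{x\in\R^2:|x_1|+|x_2|/\lambda<1\}$. Let $Z$ be the set of its vertices, $d=\dist(\cdot,\partial D)$, and
\[
D_\kappa=\{x\in D:d(x)\ge\kappa\dist(x,Z)\}\qquad\text{for }\kappa>0.
\]
The complement of $D_\kappa$ in $D$ is a layer along the sides that narrows linearly towards the vertices. We will use twice that the flow of a Lipschitz vector field vanishing on $\partial D$ changes $d$ and $\dist(\cdot,Z)$ in unit time at most by a factor that depends only on the Lipschitz constant.

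\subsection{Two constructions on a rhombus}
The first assertion of the next lemma is a smooth variant of Prasolov's area-preserving extension theorem~\cite{Pra25}; see~\cite{DaP14,Tuk81} for related results without the area constraint. We also need the independence of $\lambda$ and a stability property, and so we give a different proof. The use of conformal maps for bi-Lipschitz extension goes back to Tukia~\cite{Tuk81}.

\begin{lemma}[Smoothing]\label{lem:smooth}
For every $L\ge1$, there is $\Lambda(L)\ge1$, independent of $\lambda$, with the following property. To each area-preserving $L$-bi-Lipschitz map $u:\overline D\to\R^2$ one can assign $w\in C(\overline D;\R^2)\cap C^\infty(D;\R^2)$ with
\[
w=u\text{ on }\partial D,\qquad \det\nabla w=1,\qquad \|\nabla w\|\le\Lambda(L).
\]
If a sequence $(u_n)_n$ of such maps satisfies
\begin{equation}\label{vertex}
|u_n(x)-u_n(z)-(x-z)|\le\eps_n|x-z|\quad\text{for all }x\in\overline D,\ z\in Z,
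\end{equation}
with $\eps_n\to0$, then $\nabla w_n\to\Id$ uniformly on $D_\kappa$ for every $\kappa>0$.
\end{lemma}

\begin{proof}
In this proof, constants depend only on $L$.

\textit{Step 1: A smooth extension.} We use the Douady--Earle extension \cite[Theorem~1 and Proposition~2]{DoE86}. It assigns to each orientation-preserving homeomorphism $h$ of $\partial\Dbb$ an orientation-preserving smooth diffeomorphism $E(h)$ of $\Dbb$. One has $E(\id)=\id$ and $E(\alpha\circ h\circ\beta)=\alpha\circ E(h)\circ\beta$ for conformal automorphisms $\alpha,\beta$ of $\Dbb$, and $E$ is continuous from the uniform topology to $C^\infty_{\rm loc}$.

Choose conformal maps $\varphi$ of $\Dbb$ onto $D$ and $f$ of $\Dbb$ onto $u(D)$. Then $h=f^{-1}\circ u\circ\varphi$ is $L^2$-quasiconformal and extends to a homeomorphism of $\overline\Dbb$. The map
\[
g=f\circ E(h)\circ\varphi^{-1}
\]
does not depend on the choice of $\varphi$ and $f$. Given $x\in D$, we may therefore assume that $\varphi(0)=x$, $f(0)=u(x)$, and $\varphi'(0),f'(0)>0$. Put $\tilde\varphi=(\varphi-x)/d(x)$ and $\tilde f=(f-u(x))/d(x)$. The Schwarz lemma and Koebe's theorem give $1\le\tilde\varphi'(0)\le4$ and $1/L\le\tilde f'(0)\le4L$. Univalent functions with these normalizations form compact families for locally uniform convergence. By Mori's theorem, the $L^2$-quasiconformal homeomorphisms of $\Dbb$ that fix $0$ form a compact family for uniform convergence on $\overline\Dbb$. The value and the first two derivatives at $y=0$ of
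\[
\frac{g(x+d(x)y)-u(x)}{d(x)}=\tilde f\circ E(h)\circ\tilde\varphi^{-1}(y)
\]
depend continuously on $(\tilde f,h,\tilde\varphi)$. Hence,
\[
e:=\frac{|g-u|}{d}+\|\nabla g-\Id\|+d\,|\nabla^2g|\le C,\qquad J:=\det\nabla g\ge\frac1C\qquad\text{in }D.
\]

Assume now~\eqref{vertex} and let $x_n\in D_\kappa$. For the corresponding triples, \eqref{vertex} with $z$ a vertex nearest to $x_n$ yields
\[
|\tilde f_n\circ h_n-\tilde\varphi_n|\le\eps_n\bigl(|\tilde\varphi_n|+2/\kappa\bigr).
\]
Any subsequential limit therefore satisfies $\tilde f\circ h=\tilde\varphi$. Then $h$ is conformal with $h(0)=0$ and $h'(0)>0$, so $h=\id$ and $\tilde f=\tilde\varphi$. This proves that $e_n\to0$ uniformly on every $D_\kappa$. The same holds for
\[
e^\ast(x):=\sup\{e(y):y\in B(x,d(x)/2)\},
\]
because $B(x,d(x)/2)\subset D_{\kappa/3}$ for $x\in D_\kappa$.

\textit{Step 2: A primitive of $J-1$.} The field $X=(g_2-u_2)\nabla^\perp u_1-(g_1-u_1)\nabla^\perp g_2$, with indices denoting components, satisfies $|X|\le Cde$ and
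\[
\Div X=\det\nabla g-\det\nabla u=J-1
\]
in the sense of distributions. To make it smooth, take a Whitney cover of $D$ by discs $B_i=B(x^i,d(x^i)/10)$ of bounded overlap, and a subordinate partition of unity $(\chi_i)_i$ with $d|\nabla\chi_i|+d^2|\nabla^2\chi_i|\le C$. On $B_i$, define
\[
Y_i(x)=\Bigl(\int_{x^i_1}^{x_1}(J-1)(t,x_2)\dd t,\ 0\Bigr).
\]
Since $X-Y_i$ is bounded and divergence-free, it equals $\nabla^\perp\psi_i$ for a Lipschitz function $\psi_i$ with $\psi_i(x^i)=0$. For $x\in B_i$ we have $B_i\subset B(x,d(x)/2)$, and hence
\[
d^{-2}|\psi_i|+d^{-1}|Y_i|+|\nabla Y_i|\le Ce^\ast\quad\text{on }B_i.
\]
Let $Y=X-\nabla^\perp\sum_j\chi_j\psi_j$. On $B_i$, one has $Y=Y_i+\nabla^\perp\sum_j\chi_j(\psi_i-\psi_j)$, where $\nabla^\perp(\psi_i-\psi_j)=Y_j-Y_i$ is smooth on $B_i\cap B_j$. Thus $Y$ is smooth, and
\[
\Div Y=J-1,\qquad d^{-1}|Y|+|\nabla Y|\le Ce^\ast .
\]

\textit{Step 3: Correcting the Jacobian.} Following Moser~\cite{Mos65}, set $\rho_t=1+t(J-1)$ and $V_t=-Y/\rho_t$ for $t\in[0,1]$. Since $d|\nabla J|\le C$, we have $d^{-1}|V_t|+|\nabla V_t|\le Ce^\ast\le C$. The flow $\Theta_t$ of $V_t$ consists of diffeomorphisms of $D$ with $\|\nabla\Theta_t\|\le C$ and $|\Theta_t-\id|\le Cd$. From $\partial_t\rho_t+\Div(\rho_tV_t)=0$ we get $(\rho_t\circ\Theta_t)\det\nabla\Theta_t=1$. Therefore, $w=g\circ\Theta_1$ satisfies $\det\nabla w=1$, $\|\nabla w\|\le C$, and $|w-u|\le Cd$.

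Trajectories that start in $D_\kappa$ stay in $D_{\kappa/C}$. Under assumption~\eqref{vertex}, $e_n^\ast\to0$ uniformly on the latter set, and Gronwall's inequality gives $\nabla w_n\to\Id$ uniformly on $D_\kappa$.
\end{proof}

The second construction shortens horizontal lines in the layer where Lemma~\ref{lem:smooth} gives only the bound $\Lambda(L)$.

\begin{lemma}[Shear along the sides]\label{lem:shear}
For $0<\eta<\lambda$, there are $\kappa>0$ and an area-preserving homeomorphism $\Phi$ of $\overline D$, smooth in $D$, such that $\Phi=\id$ on $\partial D\cup\{d>\eta\}$, $\|\nabla\Phi\|\le3/\lambda$, and
\begin{equation}\label{shear}
|\partial_1\Phi(x)-(1-\theta(x))e_1|\le\lambda\theta(x)+\eta\qquad\text{for }x\in D.
\end{equation}
Here, $\theta(x)\in[0,1]$, and $\theta(x)=1$ whenever $\Phi(x)\notin D_\kappa$.
\end{lemma}

\begin{proof}
For small $\sigma>0$, choose $k\in C^\infty([0,\infty))$ with support in $[0,\sigma]$ such that $k(\xi)=\xi^2/2$ near $0$ and $-\sigma\le k''\le1$. To obtain $k$, integrate twice a $[0,1]$-valued function that equals $1$ near $0$ and is supported in $[0,\sigma^3]$, and cut off the result in $[\sigma/2,\sigma]$. Note that $|k'|\le\sigma$ and $|k|\le\sigma^2$.

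Consider a side $\{z+t\tau:0\le t\le\ell\}$ of $D$ with unit tangent $\tau$ and inner unit normal $\nu$, and write $x=z+t\tau+n\nu$. Let $\gamma=-\tau_1/\nu_1$ and $N=\gamma\,\tau\otimes\nu$. Then
\begin{equation}\label{N}
\|N\|=1/\lambda,\qquad N^2=0,\qquad |(\Id+N)e_1|=|\nu_1|\le\lambda .
\end{equation}
With $\rho(t)=t(\ell-t)$ and $\xi=n/\rho(t)$, define $H=\gamma\rho^2k(\xi)$ on the lens $\{0<t<\ell,\ 0\le\xi\le\sigma\}$, and $V=\partial_nH\,\tau-\partial_tH\,\nu$. For small $\sigma$, the four lenses are disjoint subsets of $\overline D\cap\{d\le\eta\}$. Extended by zero, $V$ is smooth and divergence-free in $D$, continuous on $\overline D$, and zero on the boundary of each lens. Furthermore,
\begin{gather*}
\partial_n^2H=\gamma k'',\qquad \partial_t\partial_nH=\gamma\rho'(k'-\xi k''),\\
\partial_t^2H=\gamma(\rho\rho')'(2k-\xi k')-\gamma(\rho')^2\xi(k'-\xi k'').
\end{gather*}
Hence $\nabla V=\vartheta N+O(\sigma)$ in the lens, where $\vartheta=\max\{k''(\xi),0\}\in[0,1]$ and the error constant depends only on $\lambda$. We put $\vartheta=0$ outside the lenses.

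Let $\Phi_t$ be the flow of $V$, which preserves each lens, and $\Phi=\Phi_1$. By $N^2=0$ and Gronwall's inequality,
\[
\nabla\Phi=\Id+\theta N+O(\sigma),\qquad\theta=\int_0^1\vartheta\circ\Phi_t\dd t.
\]
For small $\sigma$, this and~\eqref{N} give~\eqref{shear} and the gradient bound. Finally, $k''=1$ near $0$ and $\rho$ vanishes only linearly at the vertices, so $\vartheta=1$ on $D\setminus D_{\kappa'}$ for some $\kappa'>0$. If $\kappa$ is small enough, a trajectory that ends outside $D_\kappa$ never meets $D_{\kappa'}$, and then $\theta=1$.
\end{proof}

\subsection{Application to relaxed solutions}
We combine the two constructions by composition, which preserves the determinant constraint, as in~\cite{CoD15}.

\begin{lemma}[Local replacement]\label{lem:local}
For $L\ge1$, let $\Lambda=\Lambda(L^2)$, and let $D$ be the rhombus with $\lambda=1/(4L\Lambda)$. Let $u$ be Lipschitz on an open set $U$ with $\nabla u\in\Ncal$ and $\|\nabla u\|\le L$ a.e. For almost every $x_0$ with $\nabla u(x_0)\in\Ncal^\circ$ and every $\eps>0$, there are a rhombus $D'=y+rD$ with $x_0\in D'\Subset U$ and $r<\eps$, and a map $v\in C(\overline{D'};\R^2)\cap C^\infty(D';\R^2)$, such that
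\[
v=u\text{ on }\partial D',\qquad\nabla v\in\Ncal^\circ,\qquad\|\nabla v\|\le\frac{3L\Lambda}\lambda,\qquad\int_{D'}\|\nabla v-\nabla u\|\dd x\le\eps|D'|.
\]
\end{lemma}

\begin{proof}
By the theorems of Egorov and Lusin, almost all of $U$ is covered by countably many compact sets $E$ such that $\nabla u|_E$ is continuous and
\[
|u(x)-u(z)-\nabla u(z)(x-z)|=o(|x-z|)\quad\text{as }|x-z|\to0,\text{ uniformly for }z\in E,\ x\in U.
\]
We may assume that $x_0\in E$ is a density point of such a set and, by Lemma~\ref{lem:invert}, that $u$ is $L$-bi-Lipschitz near $x_0$. Let $A=\nabla u(x_0)$ and $r_n\to0$. The set of $y\in x_0+r_nD$ with $y+r_nZ\not\subset E$ has measure $o(r_n^2)$. For large $n$, we can thus find $y_n$ with $x_0\in y_n+r_nD$ and $y_n+r_nZ\subset E$. The maps
\[
u_n(x)=r_n^{-1}A^{-1}u(y_n+r_nx),\qquad x\in\overline D,
\]
are area-preserving and $L^2$-bi-Lipschitz, and they satisfy~\eqref{vertex}. Let $w_n$ be given by Lemma~\ref{lem:smooth}.

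Put $\beta=\max\{|Ae_1|,\frac12\}<1$ and choose $0<\eta<\lambda$ with $\beta+L\eta<1$. With $\Phi$ and $\kappa$ from Lemma~\ref{lem:shear}, consider $v_n=Aw_n\circ\Phi$. This map is smooth in $D$ and area-preserving, equals $Au_n$ on $\partial D$, and satisfies $\|\nabla v_n\|\le3L\Lambda/\lambda$. Where $\Phi\notin D_\kappa$, we have $\theta=1$, and so
\[
|\partial_1v_n|\le L\Lambda(\lambda+\eta)\le\tfrac12 .
\]
Where $\Phi\in D_\kappa$, we have uniformly as $n\to\infty$
\[
|\partial_1v_n|\le|A\,\partial_1\Phi|+o(1)\le(1-\theta)|Ae_1|+\theta L\lambda+L\eta+o(1)\le\beta+L\eta+o(1).
\]
Thus $\nabla v_n\in\Ncal^\circ$ in $D$ for large $n$. Moreover, $\nabla v_n\to A$ uniformly on $\{d>\eta\}$, and $A\nabla u_n\to A$ in $L^1(D)$ by the choice of $x_0$. If we take first $\eta$ small and then $n$ large, the map $v(y_n+r_nx)=r_nv_n(x)$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:relax}]
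Let $u$ be Lipschitz with $\nabla u\in\Ncal R_\ast^T$ and $\|\nabla u\|\le L$ a.e. Our modifications will preserve the values on the grain boundaries. It is therefore enough to treat one grain $U$, on which $R_\ast=\Id$ after a rotation of the variables.

\textit{Step 1: Piecewise affine approximation.} Let $G=\{x\in U:\nabla u(x)\in\Ncal^\circ\}$. For $k\ge1$, choose an open set $U_k$ with $G\subset U_k\subset U$ and $|U_k\setminus G|\le1/k$. By Vitali's covering theorem, almost all of $G$ is covered by disjoint rhombi $D'\subset U_k$ from Lemma~\ref{lem:local} with $\eps\le1/k$. Let $O_k$ be their union. In each rhombus, we apply that lemma and then Lemma~\ref{lem:affine}\,$b)$. This yields Lipschitz maps $v_k$ that equal $u$ outside $O_k$ and are piecewise affine in $O_k$, with
\[
\nabla v_k\in\Ncal,\qquad\|\nabla v_k\|\le C(L),\qquad\nabla v_k\to\nabla u\text{ in }L^1(U),\qquad|O_k\setminus G|\to0.
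\]
Almost everywhere outside $O_k$, one has $\nabla v_k=\nabla u\in\Mcal$.

\textit{Step 2: Proof of $a)$.} On each of the discs where $v_k$ is affine, we replace it by a rescaled and translated map from Lemma~\ref{lem:CT}. The resulting $u_k$ satisfies $\nabla u_k\in\Mcal$ and $\|\nabla u_k\|\le C(L)+2$ a.e. It differs from $u$ only inside disjoint rhombi of diameter at most $2/k$, so $u_k\to u$ uniformly.

\textit{Step 3: Proof of $b)$.} One inequality follows from $\Wb\le W$. For the other, it suffices by Lemma~\ref{lem:W} to consider competitors $u$ as above. Along a subsequence, $\nabla v_k\to\nabla u$ a.e. The functions $\Wb(\nabla v_k)$ are uniformly bounded. Upper semicontinuity and Fatou's lemma on $G$, together with $|O_k\setminus G|\to0$, give
\[
\limsup_{k\to\infty}\int_U\Wb(\nabla v_k)\dd x\le\int_U\Wb(\nabla u)\dd x.
\]
Select finitely many of the discs from Step~2 that cover $O_k$ up to measure $1/k$. On these, insert maps that are optimal up to $1/k$ in the definition of $\Wb$. On the others, use Lemma~\ref{lem:CT}. Since $\Wb=W$ on $\Mcal$, the resulting Lipschitz map $\tilde u_k$ satisfies $\int_UW(\nabla\tilde u_k)\dd x\le\int_U\Wb(\nabla v_k)\dd x+C/k$, which finishes the proof.
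\end{proof}

\section{A flexible polycrystal with four grains}\label{sec:four}

We arrange the slip lines in a slowly contracting spiral and unwind them with a polygonal version of the logarithmic twist map, cf.~\cite{Joh61}. Checkerboard textures, which arise when this cell is repeated, also serve as examples in~\cite{BhK97}.

Let $Q=(-1,1)^2$, and let $c:\R/8\mathbb Z\to\partial Q$ be a counterclockwise parametrization by arclength. The diagonals divide $Q$ into four triangles. On the triangle whose outer side has outer normal $\nu$ and tangent $\tau=\nu^\perp$, let
\[
\sigma=\tau+\delta\nu,
\]
see Figure~\ref{fig:spiral}. Then $\sigma=\pm(1,-\delta)$ on the lower and upper triangles, and $\sigma=\pm(\delta,1)$ on the other two. Let $T$ be the linear map with $T(1,-\delta)=s$ and $T(\delta,1)=s'$. Since the two arguments are orthogonal and of length at least one, $\|T\|\le\sqrt2$. We define
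\begin{equation}\label{cell}
P_\delta=TQ,\qquad R_\ast(T\xi)e_1=T\sigma(\xi)\quad\text{for }\xi\in Q.
\end{equation}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.5]
\fill[gray!25] (0,0)--(1,1)--(1,-1)--cycle (0,0)--(-1,1)--(-1,-1)--cycle;
\draw (-1,-1) rectangle (1,1) (-1,-1)--(1,1) (-1,1)--(1,-1);
\draw[thick,blue] (1,1)--(.818,-.818)--(-.669,-.669)--(-.548,.548)--(.448,.448)--(.367,-.367)--(-.3,-.3)--(-.245,.245)--(.2,.2)--(.164,-.164)--(-.134,-.134);
\end{tikzpicture}
\caption{The four triangles of $Q$ and an integral curve of $\sigma$ for $\delta=\frac1{10}$.}\label{fig:spiral}
\end{figure}

\begin{lemma}\label{lem:twist}
There is an area-preserving bi-Lipschitz homeomorphism $\Phi_\delta$ of $\overline{P_\delta}$ with $\Phi_\delta=\id$ on $\partial P_\delta$ and $|\nabla\Phi_\delta\,R_\ast e_1|\le4\delta$ a.e.
\end{lemma}

\begin{proof}
Write $\xi=rc(t)$ with $0<r\le1$, and set
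\[
\Psi(rc(t))=rc(\tilde t\,),\qquad \tilde t=t-\delta^{-1}\log r,\qquad\Psi(0)=0.
\]
As $|\nabla r|+r|\nabla t|$ is bounded and the area element is $r\dd r\dd t$, the map $\Psi$ is bi-Lipschitz and area-preserving. It fixes $\partial Q$ pointwise. In each triangle, $c'=\tau$ and $c=\nu+\zeta\tau$ with $|\zeta|\le1$. Hence $\sigma=\delta c+(1-\delta\zeta)c'$, which means that $\partial_\sigma r=\delta$ and $r\partial_\sigma t=1-\delta\zeta$. It follows that $r\partial_\sigma\tilde t=-\delta\zeta$ and
\[
\partial_\sigma\Psi=\delta\bigl(c(\tilde t\,)-\zeta c'(\tilde t\,)\bigr).
\]
The vector in parentheses has normal component $1$ and tangential component at most $2$ in modulus, relative to the side containing $c(\tilde t\,)$. So $|\partial_\sigma\Psi|\le\sqrt5\,\delta$, and $\Phi_\delta=T\circ\Psi\circ T^{-1}$ satisfies $|\nabla\Phi_\delta\,R_\ast e_1|\le\sqrt{10}\,\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:four}]
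If $F\in\Sl(2)$ and $\|F\|\le1/(4\delta)$, then $F\Phi_\delta$ solves~\eqref{PN}. By Theorem~\ref{theo:relax}, $F$ is attainable.

Along an integral curve of $-\sigma$, the coordinate $r$ decreases at the rate $\delta$. Since $|T\sigma|=1$, every point of $\partial P_\delta$ is joined to the origin by slip segments of total length $1/\delta$. The points $\pm s$ and $\pm s'$ lie on $\partial P_\delta$. For any solution $u$ of~\eqref{PN}, we conclude from~\eqref{slip} that $2|Fs|=|u(s)-u(-s)|\le2/\delta$, and likewise for $s'$.

If $s'=s^\perp$, then $T$ is a multiple of a rotation, and $R_\ast(R_{\pi/2}x)=R_{\pi/2}R_\ast(x)$.
\end{proof}

\section{On the realization of prescribed sets of strains}\label{sec:univ}

By Lemma~\ref{lem:twist}, a region tiled with copies of $P_\delta$ can follow any area-preserving map with Lipschitz constant $1/(4\delta)$. We embed into such a medium a skeleton of small grains, called beads, that are tied together by slip segments. The domain consists of several sites joined by thin corridors. The beads have to occupy one of the sites, and each site can receive them only for certain strains.

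\begin{proof}[Proof of Theorem~\ref{theo:univ}]
After a rotation and changes of sign, $\Sigma=\{s_1,\dots,s_m\}$ with $s_k=R_{\theta_k}e_1$ and $0=\theta_1<\dots<\theta_m<\pi$. We also set $s_0=0$ and $s_{m+1}=-e_1$. Throughout, constants $C$ depend only on $\Sigma$, and $r>0$ is a small number that depends only on $\Sigma$, $K$ and $\eps$.

\textit{Step 1: The skeleton.} With $P=\{\xi_1s_1+\xi_2s_2:|\xi_1|,|\xi_2|<\frac14\}$, define the beads
\[
Q_0=2rP,\qquad Q_k=s_k+rP\quad\text{for }1\le k\le m+1.
\]
Each $\overline{Q_k}$ lies in $B(s_k,r)$ and has perimeter at most $4r$. With $a=r^2|P|$, one has $|Q_0|=4a$ and $|Q_k|=a$ for $k\ge1$.

For $2\le k\le m$, let $p_k=-k\mu re_1$, where $\mu=\max_{2\le l\le m}1/\sin\theta_l$. The segments $[p_k,p_k+s_k]$ are pairwise disjoint because the angles are ordered, and the $k$-th one has distance at least $2r$ from $0$ and from $s_k$. Let $T_k$ be a thin open triangle with this segment as one side and the third vertex close to its midpoint. For small $r$, we can arrange that all beads and triangles have pairwise disjoint closures and that $\sum_k|T_k|<a/8$. The skeleton
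\[
\Gamma=[-e_1,e_1]\cup\bigcup_{k=0}^{m+1}\overline{Q_k}\cup\bigcup_{k=2}^m\bigl(\overline{T_k}\cup[p_k+s_k,s_k]\bigr)
\]
is a contractible compact polyhedron. Near $\Gamma$, the slip direction will be
\begin{equation}\label{texture}
s_2\text{ in all beads},\qquad s_k\text{ in }T_k,\qquad e_1\text{ elsewhere.}
\end{equation}
All four sides of a bead are then slip segments, two for the bead itself and two for the surrounding grain. Also, $\partial Q_0$ is joined to each $\partial Q_k$ by slip segments in $\Gamma$ of total length at most $1+Cr$. Solutions of~\eqref{PN} are open maps, so~\eqref{slip} shows that each of them satisfies
\begin{equation}\label{beads}
\diam u(Q_k)\le2r,\qquad\dist\bigl(u(Q_0),u(Q_k)\bigr)\le1+Cr\qquad\text{for all }k.
\end{equation}

\textit{Step 2: Bending one arm.} Choose a smooth function $\alpha:\R\to[-\frac\pi2,0]$ that vanishes outside $(2r,1-2r)$ and equals $-\frac\pi2$ on $[3r,1-3r]$. Let $\gamma(t)=\int_0^tR_{\alpha(t')}e_1\dd t'$, so that $|\gamma(1)+e_2|\le Cr$. In a thin neighborhood of $[re_1,(1-r)e_1]$, define $u_\ast$ by
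\[
u_\ast(t-n\alpha(t),n)=\gamma(t)+n\gamma'(t)^\perp .
\]
This is the classical bending of inextensible fibers into parallel curves~\cite{PiR71}; see~\cite{EKK24} for bending in single-slip plasticity. Differentiation gives $\nabla u_\ast=R_\alpha(\Id+\alpha\,e_1\otimes e_2)\in\Mcal$. The map $u_\ast$ is the identity for $t\le2r$ and a translation for $t\ge1-2r$. We extend it by this translation near $\overline{Q_1}\cup[(1-r)e_1,e_1]$, and by the identity near the rest of $\Gamma$.

We claim that $u_\ast$ is injective on $\Gamma$. The curve $\gamma$ is injective because $\gamma_1-\gamma_2$ is strictly increasing. For $t\le1-2r$, it avoids $u_\ast(\overline{Q_1})$ because $\gamma_1(t)\le\gamma_1(1)-2r$. Finally, the image of $[2re_1,e_1]\cup\overline{Q_1}$ lies in the quadrant $\{x_1\ge2r,\ x_2\le0\}$, which contains no other part of $\Gamma$. Being a local diffeomorphism, $u_\ast$ is therefore an embedding near $\Gamma$.

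Fix smooth closed topological discs $\Delta'\subset{\rm int}\,\Delta$ with $\Gamma\subset{\rm int}\,\Delta'$ such that $u_\ast$ embeds $\Delta$ and
\begin{equation}\label{thin}
\Bigl|\Delta\setminus\bigcup\nolimits_kQ_k\Bigr|\le a/8 .
\end{equation}
Since $\nabla u_\ast\in\Mcal$, and $\nabla u_\ast=\Id$ on beads and triangles, $u_\ast$ is admissible for the texture~\eqref{texture}.

\textit{Step 3: The sites.} Let $G\in K$. For $F\in\Sl(2)$ near $G$, we have $F^{-1}G=\exp N$ with $N$ small and trace-free, and $Ny=\nabla^\perp q(y)$ for a quadratic form $q$. Multiply $q$ by a fixed cut-off function and take the time-one flow of the resulting field. For all $F$ in a neighborhood of $G$, this gives an area-preserving diffeomorphism $\Xi_{F,G}$ of $\R^2$ with $\|\nabla\Xi_{F,G}\|\le2$ and
\[
\Xi_{F,G}(y)=F^{-1}Gy\ \text{ on }G^{-1}u_\ast(\Delta'),\qquad\Xi_{F,G}(y)=y\ \text{ outside }G^{-1}u_\ast(\Delta).
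\]
Finitely many of these neighborhoods, belonging to $G_1,\dots,G_n\in K$, cover $K$. Put $G_0=\Id$, $x_0=0$, $\psi_0=\id$, and $\psi_j=x_j+G_j^{-1}u_\ast$ for $1\le j\le n$, with points $x_j\in\R^2$. The sites are the sets $S_j=\psi_j(\Delta)$. The number
\[
M=\frac{2r}{a}\sum_{j=0}^n\diam S_j
\]
does not depend on the $x_j$, and we choose these points so that
\begin{equation}\label{apart}
\dist(S_i,S_j)>3M\quad\text{for }i\ne j.
\end{equation}
Joining the sites by disjoint arcs and taking thin neighborhoods, we obtain smooth Jordan domains $\Omega'\Subset\Omega''$ that contain all sites, with
\begin{equation}\label{corridor}
\Bigl|\Omega''\setminus\bigcup\nolimits_jS_j\Bigr|\le a/8 .
\end{equation}

For each $j\ge1$, there is an area-preserving bi-Lipschitz map $\Theta_j$ of $\R^2$ with $\Theta_j=\psi_j$ on $\Delta'$ and $\Theta_j=\id$ outside $\Omega'$. Indeed, any two orientation-preserving embeddings of a closed disc into $\Omega'$ differ by a compactly supported diffeomorphism~\cite{Pal60}. This gives a diffeomorphism $\Theta$ with the last two properties. Its Jacobian is positive and has mean $1$ on the smooth annulus $\Omega'\setminus\Delta'$. By Dacorogna \& Moser \cite[Theorem~1]{DaM90}, some diffeomorphism $\phi$ of the closed annulus has the same Jacobian and fixes the boundary pointwise. We extend $\phi$ by the identity and take $\Theta_j=\Theta\circ\phi^{-1}$.

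For $F\in K$ in the neighborhood of $G_j$, let
\[
u_F(x)=F\bigl(x_j+\Xi_{F,G_j}(\Theta_j(x)-x_j)\bigr).
\]
These maps are area-preserving and have a common Lipschitz constant $L\ge1$. They satisfy $u_F=Fx$ outside $\Omega'$ and $u_F=Fx_j+u_\ast$ on $\Delta'$.

\textit{Step 4: The polycrystal.} Let $\delta=1/(4L)$, and let $P_\delta$ be as in~\eqref{cell} with $s=s_1$ and $s'=s_2$. Tile the plane edge to edge with translates of $hP_\delta$, called cells, and group them into blocks of $4\times4$ cells. To a compact connected set, we associate a polygon as follows: take all closed blocks that meet the set, add all cells that touch these blocks, fill the holes, and pass to the interior. The result is a simply connected Lipschitz domain. Indeed, two enlarged blocks either overlap or are at least two cells apart.

Let $V$ and $\Omega$ be the polygons associated with $\Gamma$ and $\overline{\Omega'}$. For small $h$,
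\[
\Gamma\subset V\subset\Delta',\qquad\overline{\Omega'}\subset\Omega\subset\Omega''.
\]
We use the texture~\eqref{texture} in $V$ and the rescaled texture~\eqref{cell} in every other cell of $\Omega$, and merge pieces that share an edge and have parallel slip directions. The grains are then triangles, parallelograms, and the grain surrounding the beads. The latter is $V$ without the closed beads and triangles $\overline{T_k}$, enlarged by the cell triangles with slip direction $\pm e_1$ that have an edge on $\partial V$. It is a Lipschitz domain because no cell outside $V$ has two opposite edges on $\partial V$. Thus $(\Omega,R_\ast)$ is a polycrystal with set of slip directions $\Sigma$.

Let $\Phi$ be the identity on $V$ and the rescaled map from Lemma~\ref{lem:twist} on every other cell. For $F\in K$, the map $u_F\circ\Phi$ solves~\eqref{PN}, by Step~2 in $V$ and by $4\delta L=1$ elsewhere. Theorem~\ref{theo:relax} gives $K\subset\Fcal_\Mcal(\Omega,R_\ast)$.

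\textit{Step 5: The beads occupy a single site.} Conversely, let $u$ solve~\eqref{PN} for some $F$. By Lemma~\ref{lem:invert}, the sets $A_k=F^{-1}u(Q_k)$ are disjoint subsets of $\Omega$ with $|A_k|=|Q_k|$. By~\eqref{beads}, $A_0$ lies in a strip of width $4r/\|F\|$. Together with~\eqref{corridor}, this yields
\[
3a\le\sum_j|A_0\cap S_j|\le\frac{4r}{\|F\|}\sum_j\diam S_j,
\]
so that $\|F^{-1}\|=\|F\|\le M$. For small $r$, \eqref{beads} implies $\diam\bigcup_ku(Q_k)\le3$. By~\eqref{apart}, the set $\bigcup_kA_k$ therefore meets exactly one site $S_j$.

Let $H=FG_j^{-1}$, and consider
\[
E_k=G_j(A_k-x_j)=H^{-1}\bigl(u(Q_k)-Fx_j\bigr),\qquad Q_l'=G_j\bigl(\psi_j(Q_l)-x_j\bigr).
\]
Each $Q_l'$ is a translate of $Q_l$. Its center is $t_l=s_l$, except that $t_1=\gamma(1)$ if $j\ge1$. By~\eqref{thin} and~\eqref{corridor},
\begin{equation}\label{fit}
\Bigl|\bigcup\nolimits_kE_k\setminus\bigcup\nolimits_lQ_l'\Bigr|\le a/4.
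\end{equation}

\textit{Step 6: The site determines the strain.} The set $E_0$ lies in a strip of width $4r/\|H\|$, and $\diam Q_l'\le2r$. Hence~\eqref{fit} gives $3a\le8(m+2)r^2/\|H\|$. Since $a=r^2|P|$, it follows that $\|H\|\le C$. Note that this bound is independent of $r$ and of the number of sites.

Consequently, $\diam E_k\le Cr$. The centers $t_l$ are at mutual distance at least $1/C$, so for small $r$ each $E_k$ meets exactly one of the sets $Q'_l$, say $Q'_{\pi(k)}$. The $E_k$ are disjoint, with $|E_0|=4a$ and $|E_k|=a$ otherwise. Comparing areas in~\eqref{fit}, we see that $\pi(0)=0$ and that $\pi$ is injective. Thus $\pi$ is a permutation of $\{0,\dots,m+1\}$, and~\eqref{beads} yields
\[
|Ht_l|\le1+Cr\qquad\text{for }1\le l\le m+1.
\]
If $j=0$, this says that $|Fs|\le1+Cr$ for all $s\in\Sigma$. By compactness, $\dist(F,\Tcal(\Sigma))\le\omega(r)$, where $\omega$ depends only on $\Sigma$ and $\omega(r)\to0$ as $r\to0$. If $j\ge1$, the indices $l=m+1$ and $l=1$ give $|He_1|,|He_2|\le1+Cr$. As $\Ncal_{e_1}\cap\Ncal_{e_2}=\SO(2)$, we obtain in the same way $\dist(H,\SO(2))\le\omega(r)$, and so $\dist(F,\SO(2)G_j)\le\omega(r)\|G_j\|$.

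Both $\Tcal(\Sigma)$ and $\SO(2)G_j$ are contained in $K$. In either case,
\[
\dist(F,K)\le\omega(r)\max_{G\in K}\|G\|,
\]
which is at most $\eps$ if $r$ was chosen small enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM09} K.~Astala, T.~Iwaniec, and G.~Martin. \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}. Princeton University Press, 2009.

\bibitem{BaG26} J.~M. Ball and M.~Galanopoulou. Compatibility of martensitic microstructures in polycrystals. Preprint, arXiv:2607.12572, 2026.

\bibitem{BhK97} K.~Bhattacharya and R.~V. Kohn. Elastic energy minimization and the recoverable strains of polycrystalline shape-memory materials. \emph{Arch. Ration. Mech. Anal.}, 139:99--180, 1997.

\bibitem{ChK17} F.~Christowiak and C.~Kreisbeck. Homogenization of layered materials with rigid components in single-slip finite crystal plasticity. \emph{Calc. Var. Partial Differential Equations}, 56(3), 2017. arXiv:1604.03483.

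\bibitem{Con06} S.~Conti. Relaxation of single-slip single-crystal plasticity with linear hardening. In \emph{Multiscale Materials Modeling}, pages 30--35. Fraunhofer IRB, 2006.

\bibitem{CoD15} S.~Conti and G.~Dolzmann. On the theory of relaxation in nonlinear elasticity with constraints on the determinant. \emph{Arch. Ration. Mech. Anal.}, 217:413--437, 2015.

\bibitem{CoT05} S.~Conti and F.~Theil. Single-slip elastoplastic microstructures. \emph{Arch. Ration. Mech. Anal.}, 178:125--148, 2005.

\bibitem{DaM90} B.~Dacorogna and J.~Moser. On a partial differential equation involving the Jacobian determinant. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 7:1--26, 1990.

\bibitem{DaP14} S.~Daneri and A.~Pratelli. Smooth approximation of bi-Lipschitz orientation-preserving homeomorphisms. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 31:567--589, 2014.

\bibitem{DoE86} A.~Douady and C.~J. Earle. Conformally natural extension of homeomorphisms of the circle. \emph{Acta Math.}, 157:23--48, 1986.

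\bibitem{EnK22} D.~Engl and C.~Kreisbeck. On the interplay of anisotropy and geometry for polycrystals in single-slip crystal plasticity. \emph{Z. Angew. Math. Mech.}, 102(11):e202100418, 2022. Statement numbers refer to arXiv:2109.01022.

\bibitem{EKK24} D.~Engl, S.~Kr\"omer, and M.~Kru\v{z}\'ik. Asymptotic analysis of single-slip crystal plasticity in the limit of vanishing thickness and rigid elasticity. \emph{Adv. Calc. Var.}, 2024. arXiv:2211.15345.

\bibitem{Joh61} F.~John. Rotation and strain. \emph{Comm. Pure Appl. Math.}, 14:391--413, 1961.

\bibitem{Mil13} G.~W. Milton. Complete characterization of the macroscopic deformations of periodic unimode metamaterials of rigid bars and pivots. \emph{J. Mech. Phys. Solids}, 61:1543--1560, 2013.

\bibitem{Mos65} J.~Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.}, 120:286--294, 1965.

\bibitem{MuS99} S.~M\"uller and V.~\v{S}ver\'ak. Convex integration with constraints and applications to phase transitions and partial differential equations. \emph{J. Eur. Math. Soc.}, 1:393--422, 1999.

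\bibitem{Pal60} R.~S. Palais. Extending diffeomorphisms. \emph{Proc. Amer. Math. Soc.}, 11:274--277, 1960.

\bibitem{PiR71} A.~C. Pipkin and T.~G. Rogers. Plane deformations of incompressible fiber-reinforced materials. \emph{J. Appl. Mech.}, 38:634--640, 1971.

\bibitem{Pra25} M.~Prasolov. Schoenflies problem for area-preserving biLipschitz mappings. Preprint, arXiv:2508.00184, 2025.

\bibitem{Tay38} G.~I. Taylor. Plastic strain in metals. \emph{J. Inst. Metals}, 62:307--324, 1938.

\bibitem{Tuk81} P.~Tukia. Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 6:89--94, 1981.

\end{thebibliography}
\end{document}
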